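\documentclass[prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\begin{document}

\title{Elementary solutions in multi-fluid bouncing cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flat Friedmann equation with a cosmological constant and a $\rho^2$
correction is known to be solvable in elementary functions for one fluid. We
treat mixtures of any number of fluids, with positive densities and arbitrary
real $w_i>-1$. For the bouncing sign of the correction and every $\Lambda$ we
find all models with an elementary scale factor. Besides the single fluid there
are exactly two families, with two and with three fluids. They belong to a
sequence of explicit bounces, one for each number of fluids, whose density is a
shifted Chebyshev polynomial. The classification extends to the other sign when
$\Lambda\le0$. For both signs, a given mixture can have an elementary cosmic time
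$t(a)$ for only finitely many values of $\Lambda$, and for none if the numbers
$1+w_i$ are incommensurable.
\end{abstract}

\maketitle

\section{Introduction}

Several theories of the early Universe add to the Friedmann equation a term
quadratic in the energy density. If the term is negative, it stops a contraction
at finite density and replaces the initial singularity with a bounce. Stachowiak
and Szyd{\l}owski \cite{SS} solved the flat model with dust and a cosmological
constant in elementary functions, and listed its evolutions for each sign of
$\Lambda$.

Near a bounce, however, one expects radiation and perhaps stiff matter as well as
dust. The square of the total density then contains cross terms, and cosmic time
becomes a hyperelliptic integral, or the integral of a transcendental function
if the exponents are incommensurable. This alone does not exclude an elementary
solution. It has been known since Abel \cite{Abel} that such integrals can
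reduce to logarithms, and in a family they may do so for infinitely many values
of the parameters.

Here we decide when the scale factor of the bouncing model is elementary, with no
restriction on the number of fluids or on their abundances, and without assuming
rational equations of state. We obtain new exact solutions and prove that the
list is complete. We first recall where the correction comes from and what is
known about solving it.

\subsection{Braneworlds and loop quantum universes}

On a brane the $\rho^2$ term is positive for a spacelike extra dimension
\cite{BDEL} and negative for a timelike one \cite{ShSa}. In the effective
dynamics of loop quantum cosmology it is negative \cite{APS}. In all these
cases it is the total density which is squared.

Elementary solutions with a cosmological constant are known for one fluid on a
brane \cite{BDEL}, for dust \cite{SS}, for a massless scalar field \cite{MSS},
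and for the loop bounce with any constant $w$ \cite{CCZ}. They rest on the fact
that for one fluid a power of the scale factor makes the equation quadratic.

\subsection{Non-Riemannian cosmologies}

Spin and torsion contribute a single term proportional to $a^{-6}$
\cite{Trautman}, which acts as stiff matter of either sign \cite{Chavanis}. For
dust this is the same as a $\rho^2$ term, but for a mixture it is not. Our
results cover such a term when it and $\Lambda$ are positive.

\subsection{Multi-fluid universes}

The known elementary multi-fluid solutions of general relativity are reviewed in
\cite{FJD}. The necessary and sufficient conditions used there, and in the work
of Chen, Gibbons, Li and Yang \cite{CGLY,CGY}, come from Chebyshev's theorem on
binomial differentials. That theorem needs rational exponents and an equation
which can be reduced to two terms. It does not apply to a general mixture, and
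we are not aware of an earlier classification for mixtures with the $\rho^2$
term. Our method combines Liouville's theory of integration with the positivity
of the densities, which restricts the periods of the time integral.

\section{Dynamics of the model}

We choose units with $8\pi G=3$ and write $\Lambda$ for one third of the
cosmological constant. The flat Friedmann equation is
\begin{equation}
 H^2=f:=\Lambda+\rho+\nu\rho^2,\qquad
 \rho=\sum_{i=1}^N\rho_i\,a^{-n_i}, \label{main}
\end{equation}
where $\nu\neq0$, $\rho_i>0$, and the $n_i=3(1+w_i)$ are real with
$0<n_1<\dots<n_N$. We assume that $f>0$ for some $a$, and consider only
non-static solutions. (If the vacuum energy is included in the squared density,
as in \cite{CCZ}, a rescaling of $\rho$ gives the same form, provided the vacuum
energy is below half the critical density.) For $N=1$ the variable $V=a^{n_1}$
satisfies
\begin{equation}
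 \dot V^2=n_1^2\,(\Lambda V^2+\rho_1V+\nu\rho_1^2), \label{single}
\end{equation}
which is the equation solved in \cite{SS}.

A function is \emph{elementary} if it is locally built from its variable and
complex constants by finitely many exponentials, logarithms and algebraic
operations, the last including the solution of polynomial equations. We use two
classical theorems.

Liouville's theorem \cite{Ros72} says that if an element of a differential
field $K$ with constants $\mathbb C$ has a primitive in an elementary extension
of $K$, then it equals $v'+\sum c_ju_j'/u_j$ with $v,u_j\in K$ and
$c_j\in\mathbb C$.

Risch's theorem \cite{Risch} says that if the integral of an elementary function
is defined implicitly by elementary equations, then it is elementary. In
particular, if $a(t)$ is elementary, so is $t(a)=\int da/(a\sqrt f)$.

We begin by removing irrational exponents. This step needs neither positivity
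nor the special form (\ref{main}).

\emph{If $f$ is any finite sum of real powers of $a$ with non-zero coefficients,
and $t(a)$ is elementary, then all the exponents are integer multiples of one
number.}

Put $s=-\ln a$. Let $\lambda_1,\dots,\lambda_r$ be a basis of the additive group
generated by the exponents, and suppose that $r\geq2$. The functions
$z_j=e^{\lambda_js}$ are algebraically independent, $f$ is a Laurent polynomial
in them, and $d/ds=D=\sum\lambda_jz_j\partial_j$. With $y=\sqrt f$, Liouville's
theorem gives $1/y=Dv+\sum c_jDu_j/u_j$ in the field
$\mathbb C(z_1,\dots,z_r,y)$.

Every derivation $E=\sum\mu_jz_j\partial_j$ with constant $\mu_j$ commutes with
$D$. Hence $g=Ev+\sum c_jEu_j/u_j$ satisfies $Dg=E(1/y)$. Taking the part of $g$
odd in $y$, if $y$ is not rational, we obtain a rational function
$R(z_1,\dots,z_r)$ with
\begin{equation}
 D(R/y)=E(1/y). \label{DE}
\end{equation}

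The Newton polytope of $f$ spans $\mathbb R^r$ linearly, so it has an edge whose
line misses the origin. This is clear if the polytope is a segment. Otherwise
take a two-dimensional face, and note that at most two sides of a convex polygon
lie on lines through a given point.

Give the monomial $z^m$ the weight $\mu\cdot m$. Choose $\mu\in\mathbb R^r$ so
that the weight is maximal on the polytope exactly along this edge, and so that
all lattice vectors of weight zero are parallel to the edge. The first condition
defines a non-empty open subset of the hyperplane orthogonal to the edge. The
second removes only countably many proper subspaces of that hyperplane. The
maximal weight $h$ is then non-zero, and the part of $f$ of that weight is
\begin{equation}
 f_0=e^{ns}p(z),\qquad z=e^{\gamma s}.
\end{equation}
Here $z$ generates the monomials of weight zero, $p$ is a polynomial of degree
$d\geq1$ with $p(0)\neq0$, and $n/\gamma$ is irrational.

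Expand $R\,(f/f_0)^{-1/2}$ formally in homogeneous rational functions of
decreasing weight, and let $B(z)$ be the term of weight zero. Both derivations
preserve weights, and $E$ multiplies each term by its weight. The terms of weight
$-h/2$ in (\ref{DE}) therefore give $D(B/\sqrt{f_0})=-h/(2\sqrt{f_0})$, that is,
\begin{equation}
 2\gamma zB'-\Big(n+\gamma\frac{zp'}{p}\Big)B=-h. \label{edge}
\end{equation}
Suppose that $B$ has a pole of order $k$ at $z_0\neq0$, where $p$ vanishes to
order $e\geq0$. The left-hand side then has a pole of order $k+1$, because
$2k+e\neq0$. So $B$ is a non-zero Laurent polynomial. The numbers $2\gamma k-n$
and $2\gamma k-n-\gamma d$ vanish for no integer $k$, so comparing the lowest
and the highest powers in (\ref{edge}) shows that $B$ is constant. But then
$zp'/p$ is constant, although it equals $0$ at zero and $d$ at infinity. This
contradiction proves the statement.

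For equation (\ref{main}) we have $4\nu f=(1+2\nu\rho)^2-(1-4\nu\Lambda)$. An
imaginary period of $f$ in $s$ is thus a period of $1+2\nu\rho$ up to sign, and
the sign is $+$ because $\rho\to0$ for large $a$. So an elementary solution
requires commensurable $n_i$, which we assume from now on.

Let $\delta$ be the largest number of which all the $n_i$ are integer multiples.
Put $x=(a_*/a)^\delta$ with any $a_*>0$, and redefine $s=\ln x$. Then $\rho(x)$
is a polynomial of degree $M=n_N/\delta$ with non-negative coefficients and
$\rho(0)=0$, and its exponents have no common divisor. In particular $N=1$
exactly when $M=1$. Time is the integral of the differential
\begin{equation}
 \omega=\frac{dx}{xy}=\pm\delta\,dt
\end{equation}
on the compact Riemann surface $X$ of $y=\sqrt{f(x)}$.

Unless $4\nu\Lambda=1$, the surface has two sheets, and $\omega$ is odd under
their exchange. There are two points $\infty_\pm$ over $x=\infty$, where $\omega$
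vanishes to order $M-1$. At a non-zero root of $f$, the form $\omega$ is regular
if the root is simple, has simple poles if it is double, and has multiple poles
otherwise. For $\Lambda\neq0$ it has simple poles over $x=0$, with residues
$\pm1/\sqrt\Lambda$.

If $t(a)$ is elementary, Liouville's theorem gives
\begin{equation}
 \omega=dv+\sum_jc_j\frac{du_j}{u_j} \label{liou}
\end{equation}
with $v,u_j$ meromorphic on $X$. If $\omega$ has only simple poles, $v$ is
constant. The $c_j$ can always be taken in the $\mathbb Q$-span of the residues.
To see this, extend a basis of that span to a basis of the span of the $c_j$, and
regroup the logarithms accordingly. The functions attached to the added basis
elements have no zeros or poles, and are constant.

An elementary scale factor requires more.

\emph{If $a(t)$ is elementary, then either $\omega=dv$, or $\omega$ has only
simple poles and its residues are rational multiples of each other.}

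This is a version of a result of Rosenlicht and Singer (see
\cite{Ros76,Singer,Srin}), and we recall the argument. In a tower of
algebraically closed differential fields leading from $\mathbb C$ to $x(t)$, let
$K\subset K'$ be the step at which $x$ appears. Then $K'$ is algebraic over
$K(z)$, with $\dot z\in K$ or $\dot z/z\in K$. The differentials of $K'$ over $K$
form a one-dimensional space, on which $d/dt$ acts as a Lie derivative. It
annihilates $dx/\dot x$, since $\dot x$ is algebraic over $\mathbb C(x)$. It also
annihilates $dz$ or $dz/z$, respectively. So on a finite cover of $X$, defined
over $K$, the form $\omega$ is a constant multiple of $dz$ or of $dz/z$. In the
first case $\omega$ has no residues, and (\ref{liou}) reduces to $\omega=dv$. In
the second its poles are simple and its residues commensurable.

For $\Lambda\neq0$ we shall work under the following condition:
\begin{equation}
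 \text{$t(a)$ is elementary, and $\sqrt\Lambda\,\omega$ has only simple poles,
 with real residues.} \label{R}
\end{equation}
It holds whenever $a(t)$ is elementary. It also holds whenever $t(a)$ is
elementary and $f$ has no multiple root. If (\ref{R}) holds and
$4\nu\Lambda\neq1$, the decomposition (\ref{liou}) of $\sqrt\Lambda\,\omega$ has
real coefficients. So there is a single-valued function $U$ on $X$, away from the
poles, with
\begin{equation}
 dU={\rm Re}\,(\sqrt\Lambda\,\omega),\qquad U(x,-y)=-U(x,y). \label{U}
\end{equation}
Being odd, \emph{$U$ vanishes at every simple root of $f$}. This is the period
condition familiar from Abel's problem \cite{Abel,BG}. We now examine it for each
sign of $\Lambda$.

\section{$\Lambda>0$}

Take first $\nu<0$. Until we turn to positive $\nu$, the arguments use only
$\nu\Lambda<0$. We can write $f=\nu(\rho-\rho_-)(\rho-\rho_+)$ with
$\rho_-<0<\rho_+$, and the bounce occurs at $\rho=\rho_+$. Put
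\begin{equation}
 G=\rho-\rho_-,\qquad b=\rho_+-\rho_-,\qquad s=\sigma+i\theta.
\end{equation}
The polynomial $G$ has non-negative coefficients and $0<G(0)<b$. Assume
(\ref{R}), so that the roots of $f$ are at most double. Up to a positive factor,
\begin{equation}
 dU={\rm Re}\,\frac{ds}{\sqrt{G(b-G)}}.
\end{equation}

Let $x_b$ be the positive root of $G=b$, which is simple. Along $[x_b,\infty)$
we have $dU=0$, so $U(\infty_\pm)=0$. Call a path \emph{forbidden} if it leads
from a simple root of $f$ to $x=\infty$, has $G(b-G)<0$ after its starting
point, and has $\theta$ non-increasing and non-constant. Along such a path $U$
would change by
\begin{equation}
 \pm\int\frac{d\theta}{\sqrt{G(G-b)}}\neq0,
\end{equation}
while it vanishes at both ends. So no forbidden path exists. We show that this
determines $G$.

Let $\theta_*\in(0,\pi]$ be the smallest positive argument of a root of $G$, and
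let $S$ be the strip $0<\theta<\theta_*$. Regard $G$ as a function of $s$, and
write $\ln G=L=u+iA$ in $S$, with $A=0$ on the real axis. On each horizontal line
$A$ tends to $0$ as $\sigma\to-\infty$ and to $M\theta$ as $\sigma\to+\infty$.
Moreover,
\begin{equation}
 \partial_\sigma A=-\partial_\theta u>0\quad\text{in }S. \label{mono}
\end{equation}
Monotonicity of this kind is known from probability theory \cite{MS,EF}, and the
version we need has a short proof by reflection. For $0<\theta_1<\theta_*$ the
function $Q(s)=G(s-2i\theta_1)/G(s)$ is holomorphic for
$0\leq\theta\leq\theta_1$. Its modulus tends to $1$ at both ends of this strip,
equals $1$ on the upper edge, and is at most $1$ on the lower edge, because the
coefficients of $G$ are non-negative. By the maximum principle $|Q|\leq1$. On the
upper edge this gives $0\leq\partial_\theta\ln|Q|=-2\partial_\theta u$. The
harmonic function $\partial_\sigma A$ is thus non-negative in $S$. It is not
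identically zero, so it is positive.

In particular $L'\neq0$ and $0<A<M\theta$ in $S$. Start at any point of $S$ where
$G$ is real, so that $A=j\pi$ with $j\geq1$, and follow the level curve of $A$
towards increasing $u$. Along it
\begin{equation}
 \frac{d\theta}{du}={\rm Im}\,\frac1{L'}=-\frac{\partial_\sigma A}{|L'|^2}<0,
\end{equation}
while $\theta>j\pi/M$. The curve stays in a compact part of $S$ as long as $u$ is
bounded, since $A\to0$ at the left end and $u\to\infty$ at the right. It therefore
continues to $x=\infty$, with $G$ real, $|G|$ increasing and $\theta$ decreasing.
It follows that
\begin{equation}
 G\text{ takes no value in $(0,b]$ inside }S. \label{omit}
\end{equation}
Indeed, otherwise the curve would meet a root of $G=b$. That root is simple
because $L'\neq0$, and the rest of the curve would be forbidden.

Next we show that $\theta_*=\pi$. Suppose that $\theta_*<\pi$, and let $s_*$ be a
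root of $G$ on the upper edge of $S$, of multiplicity $e=1$ or $2$. Near $s_*$ the
set where $G$ is real consists of $2e$ analytic arcs issuing from $s_*$. None lies
in the edge. If one did, $G$ would be real on the whole edge, so
$\sin k\theta_*=0$ for every exponent $k$ of $\rho$. This is impossible because
the exponents have no common divisor. Near $s_*$ each arc thus lies either in $S$
or above it.

Along the edge $A$ is non-decreasing by (\ref{mono}), and it jumps by $e\pi$ at
$s_*$. On every small half-circle below $s_*$ it therefore covers a closed
interval of length at least $e\pi$. If $e=2$, this interval contains a multiple
of $2\pi$. Then an arc with $G>0$ lies in $S$, contrary to (\ref{omit}). If
$e=1$, it contains a multiple of $\pi$, so some arc lies in $S$. By (\ref{omit})
we have $G<0$ on this arc, and its continuation is a forbidden path.

Hence all roots of $G$ are negative, and $S$ is the upper half of the $x$ plane.
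By Rolle's theorem and a count of degrees, the zeros of $dG/dx$ are simple. They
are the double roots of $G$, together with one point $x_c$ between each two
neighbouring distinct roots.

At $x_c$ the modulus $|G|$ has a non-degenerate maximum along the real axis. So a
curve on which $G$ is real and $|G|$ increases leaves $x_c$ vertically into $S$,
and continues to infinity as above. There are three cases to exclude.
\begin{itemize}
\item If $0<G(x_c)<b$, this curve contradicts (\ref{omit}).
\item If $G(x_c)>b$, precede the curve by the real segment from an adjacent root
of $G=b$ to $x_c$. That root is simple, so the path is forbidden.
\item If $G(x_c)<0$, an adjacent root of $G$ is simple, since a real double root
with $G<0$ beside it would give an imaginary residue. The segment from that root
to $x_c$, followed by the curve, is again forbidden.
\end{itemize}
Thus $G(x_c)=b$, and every critical value of $G$ is $0$ or $b$.

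For $F=2G/b-1$ this means that $(dF/dx)^2$ divides $1-F^2$. The quotient is a real
quadratic with roots $x_b$ and a negative number. Let $z$ be the affine function
of $x$ equal to $1$ and $-1$ at these two points. Comparing leading coefficients
gives $(1-z^2)(dF/dz)^2=M^2(1-F^2)$, with $F=1$ at $z=1$. So $F$ is the Chebyshev
polynomial $T_M(z)$, defined by $T_M(\cos\varphi)=\cos M\varphi$.

By the choice of $a_*$ we can make $z=\cos\varphi_0+x$. All critical points have
$x<0$, so $0<\varphi_0<\pi/M$. Finally $F$ is proportional to $1+2\nu\rho$,
because $\rho_++\rho_-=-1/\nu$. We have proved the following.

\emph{If $\nu\Lambda<0$ and (\ref{R}) holds, then}
\begin{equation}
 1+2\nu\rho=\frac{T_M(\cos\varphi_0+x)}{\cos M\varphi_0},\qquad
 \cos M\varphi_0=\frac{{\rm sign}\,\nu}{\sqrt{1-4\nu\Lambda}},\qquad
 0<\varphi_0<\frac\pi M. \label{cheb}
\end{equation}
We call (\ref{cheb}) a \emph{Chebyshev mixture}. The point $\cos\varphi_0$ lies to
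the right of all zeros of all non-trivial derivatives of $T_M$. So for every $M$
and every $\nu\Lambda<0$ the formula describes exactly $N=M$ fluids of positive
density, with $n_j=j\delta$.

All these models can be integrated. Put
\begin{equation}
 a=a_*(\cos\varphi-\cos\varphi_0)^{-1/\delta}, \label{sola}
\end{equation}
so that $H=\sqrt\Lambda\,\sin M\varphi/\sin M\varphi_0$. With
$\varphi_j=j\pi/M$ for $1\leq j\leq M-1$, partial fractions in $\cos\varphi$ give
\begin{equation}
 \delta\sqrt\Lambda\,\frac{dt}{d\varphi}
 =\frac{\sin M\varphi_0\,\sin\varphi}{(\cos\varphi-\cos\varphi_0)\sin M\varphi}
 =\sum_{j=0}^{M-1}\frac{r_j\sin\varphi_j}{\cos\varphi-\cos\varphi_j},
\end{equation}
where
\begin{equation}
 r_0=1,\qquad
 r_j=\frac{(-1)^j\sin M\varphi_0\,\sin\varphi_j}
          {M(\cos\varphi_0-\cos\varphi_j)}\quad(j\geq1).
\end{equation}
Therefore
\begin{equation}
 \delta\sqrt\Lambda\;t=\sum_{j=0}^{M-1}r_j
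 \ln\frac{\sin\frac12(\varphi_j+\varphi)}{\sin\frac12(\varphi_j-\varphi)}.
 \label{solt}
\end{equation}
For $\Lambda>0$ the parameter runs over $-\varphi_0<\varphi<\varphi_0$. The
universe contracts from a de Sitter phase, bounces at $\varphi=0$ and expands into
another de Sitter phase. For $M=1$ one recovers the bounce of \cite{SS},
$a^\delta\propto\cosh(\delta\sqrt\Lambda\,t)+\cos\varphi_0$.

Formulas (\ref{sola}) and (\ref{solt}) show that $t(a)$ is elementary for every
Chebyshev mixture. The residues of $\sqrt\Lambda\,\omega$ are $\pm r_j$, so an
elementary $a(t)$ requires all the $r_j$ to be rational. This is also sufficient.
A power of $e^{\delta\sqrt\Lambda t}$ is then a non-constant rational function of
$e^{i\varphi}$, and $a^\delta$ is algebraic in it.

For $M=2$ we have $r_1=-\sin\varphi_0$. For $M=3$,
\begin{equation}
 r_1=-\frac{\sin\varphi_0}{\sqrt3}(2\cos\varphi_0+1),\qquad
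 r_2=\frac{\sin\varphi_0}{\sqrt3}(2\cos\varphi_0-1),
\end{equation}
and both are rational exactly when $\cos\varphi_0$ and $\sqrt3\sin\varphi_0$ are.

Let $M\geq4$, write $C_j=\cos\varphi_j$, and suppose that all the $r_j$ are
rational. From $r_j/r_{M-j}=\pm(C_0+C_j)/(C_0-C_j)$ we see that $C_1/C_0$ and
$C_2/C_0$ are rational. Then $r_2/r_1=-2C_1(C_0-C_1)/(C_0-C_2)$ makes
$2\cos(\pi/M)$ rational. This is impossible, since it is an algebraic integer
strictly between $1$ and $2$. The classification is complete.

\emph{For $\nu\Lambda<0$ the scale factor is elementary if and only if $N=1$, or
the matter is a Chebyshev mixture (\ref{cheb}) with}
\begin{equation}
 N=2,\quad\sin\varphi_0\in\mathbb Q,\qquad\text{\emph{or}}\qquad
 N=3,\quad\cos\varphi_0,\ \sqrt3\sin\varphi_0\in\mathbb Q. \label{list}
\end{equation}
Both conditions hold for a dense set of values of $\nu\Lambda<0$. The second is
equivalent to $\sqrt3\tan(\varphi_0/2)\in\mathbb Q$.

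For two fluids we can also find all cases of elementary $t(a)$. Write
$\rho=\rho_1x^k+\rho_2x^M$ with $k,M$ coprime. At a non-zero critical point of
$\rho$ the power $x^{M-k}$ is real, $\rho=(1-k/M)\rho_1x^k$, and
$x^2\rho''=-kM\rho$. If this point is a root of $f$, then $\rho=\rho_\pm$ is real,
so $x$ is real. It is a non-degenerate minimum if $\rho=\rho_-$ and a
non-degenerate maximum if $\rho=\rho_+$. In both cases the root is double with
$G(b-G)\geq0$ beside it, and the residue is real. So an elementary $t(a)$ already
implies (\ref{R}).

\emph{For $\nu\Lambda<0$ and $N=2$, the time $t(a)$ is elementary if and only if}
\begin{equation}
 n_2=2n_1,\qquad\Lambda=q-\nu q^2,\qquad q=\frac{\rho_1^2}{4\rho_2}.
 \label{two}
\end{equation}
Here we used that a quadratic $\rho$ is a Chebyshev mixture exactly when its
minimum $-q$ equals $\rho_-$. One then has
$\sin^2\varphi_0=(1-\nu q)/(1-2\nu q)$. A bounce with dust and stiff matter is
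thus integrable in elementary terms for exactly one positive $\Lambda$. A bounce
with dust and radiation is integrable for none.

We turn to $\nu>0$. All coefficients of $f$ are now non-negative, and this is the
only property we use. The next statement therefore also covers general
relativity, open spatial curvature and a positive $a^{-6}$ term.

\emph{Let $f=\Lambda(1+\sum_{j=1}^mf_jx^j)$ with $\Lambda>0$, $f_j\geq0$ and
$f_m>0$, where the $j$ with $f_j>0$ have no common divisor. If $f$ has no
multiple root, then $t(a)$ is elementary if and only if $m\leq2$.}

For $m\leq2$ the equation for $V=1/x$ is quadratic, as in (\ref{single}), and is
solved in the same way. Conversely, let $t(a)$ be elementary, and rescale time so
that $\Lambda=1$. The only poles of $\omega$ are over $x=0$, with residues $\pm1$.
So (\ref{liou}) becomes $\omega=dW/(\ell W)$, where $\ell$ is a positive integer
and the only zero of $W$, of order $\ell$, is at $(x,y)=(0,1)$.

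Normalise $W$ so that $\xi=W^{1/\ell}=x+O(x^2)$ there, and write the inverse as
$x=\psi(\xi)=\xi\exp\sum_{k\geq1}\gamma_k\xi^k$. Since $\xi\,d\ln x/d\xi=y$, a
second differentiation gives
\begin{equation}
 \sum_kk^2\gamma_k\xi^k
 =\frac12\sum_jjf_j\,\xi^j\exp\Big(j\sum_k\gamma_k\xi^k\Big).
\end{equation}
By induction all $\gamma_k\geq0$, and $\gamma_j>0$ whenever $f_j>0$.

As $x$ runs along the positive axis to a point $P$ at infinity, $\xi$ increases to
a finite limit $\xi_*$. By Pringsheim's theorem, a power series with non-negative
coefficients is singular at the positive point of its circle of convergence. Our
series therefore converges for $|\xi|<\xi_*$. For each $\ell$-th root of unity
$\zeta\neq1$ there is a $j$ with $f_j>0$ and $\zeta^j\neq1$. Hence, for
$0<\xi<\xi_*$,
\begin{equation}
 \frac{|\psi(\zeta\xi)|}{\psi(\xi)}
 \leq\exp\big[-\gamma_j\xi^j(1-{\rm Re}\,\zeta^j)\big], \label{gap}
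\end{equation}
and the right-hand side stays away from $1$ as $\xi\to\xi_*$. This is the usual
aperiodicity argument of analytic combinatorics \cite{FS}.

The numbers $\psi(\zeta\xi)$ with $\zeta^\ell=1$ are the values of $x$ at the
$\ell$ points where $W=\xi^\ell$. This is clear for small $\xi$, and it extends to
$|\xi|<\xi_*$ by analytic continuation of their symmetric functions. At $P$ the
function $W$ has local degree $1+{\rm ord}_P\,\omega$, which is $m$ for odd $m$
and $m/2$ for even $m$.

If $m\geq3$, at least two of these $\ell$ points therefore approach $P$ as
$\xi\to\xi_*$. They have the same modulus in a local coordinate in which
$W-W(P)$ is a pure power, so the ratio of their values of $|x|$ tends to $1$. One
of them has $x=\psi(\xi)$, and this contradicts (\ref{gap}). Hence $m\leq2$. For
equation (\ref{main}) we have $m=2M$, so only $N=1$ remains.

Neither hypothesis can be dropped. If $4\nu\Lambda=1$ and
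$1+2\nu\rho=\prod_{j=1}^M(1+x/j)$, then $f$ is a square. The form
$\sqrt\Lambda\,\omega$ is rational with simple poles and rational residues, and
$a(t)$ is elementary. If a negative $a^{-6}$ term is allowed, the classical
icosahedral identity $V^3(V^2+5V+40)-1728=(V-3)(V^2+4V+24)^2$ shows that
$H^2=1+2a^{-2}+25a^{-4}-120a^{-6}$ is solved by
$a^6(a^4+5a^2+40)=1728\cosh^25t$.

\section{$\Lambda<0$}

If $\nu>0$, then $\nu\Lambda<0$, and statements (\ref{cheb}), (\ref{list}) and
(\ref{two}) hold as proved. In (\ref{sola}) and (\ref{solt}) the parameter
$\varphi$ is now imaginary, and the logarithms become arctangents. The universe
expands from a singularity, reaches its largest size at $\varphi=0$ and
recollapses.

If $\nu<0$, then $f$ is positive somewhere only when $0<\rho_-<\rho_+$, and the
density oscillates between these two values. Assume (\ref{R}). Up to a constant
factor,
\begin{equation}
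 dU={\rm Re}\,\frac{dx}{xY},\qquad Y^2=(\rho-\rho_-)(\rho-\rho_+).
\end{equation}
The map $(x,Y)\mapsto(\rho,Y)$ from $X$ to this conic has degree $M$. Let
$\Sigma$ be the sum of $U$ over its fibres. The product of the $M$ values of $x$
in a fibre is a constant multiple of $\rho$, so
\begin{equation}
 d\Sigma={\rm Re}\,\frac{d\rho}{\rho Y}.
\end{equation}
This form is regular at $(\rho_+,0)$. Hence $\Sigma$ extends continuously to that
point, and it vanishes there because it is odd in $Y$. As $\rho\to+\infty$ with
$Y>0$, the whole fibre tends to one point $\infty_+$. Consequently
\begin{equation}
 U(\infty_+)=\int_{\rho_+}^\infty\frac{d\rho}{M\rho\,Y}.
\end{equation}
We can also integrate along the positive $x$ axis, starting from the simple root
of $\rho(x)=\rho_+$, where $U=0$. This gives
\begin{equation}
 U(\infty_+)=\int_{\rho_+}^\infty\frac{d\rho}{x\rho'(x)\,Y}.
\end{equation}
For $N\geq2$ we have $x\rho'(x)<M\rho$ for all $x>0$, and the two integrals
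differ.

\emph{For $\nu<0$ and $\Lambda<0$ the scale factor is elementary if and only if
$N=1$. The same holds for $t(a)$ when $f$ has no multiple root.}

The bound on the number of fluids is due to the $\rho^2$ term. Without it, a
negative $\Lambda$ allows any number. For $V=1/x$ and $J=mV^{m+1}-(m+1)V^m$ we
have $dJ/dV=m(m+1)V^{m-1}(V-1)$ and $J+1=(V-1)^2\sum_{j=1}^mjV^{j-1}$. It follows
that $2J+1=\cos[m(m+1)\delta t]$ solves
\begin{equation}
 H^2=-m^2+\sum_{j=1}^m(2m+1-j)\,x^j .
\end{equation}

\section{$\Lambda=0$}

Now $f=\rho(1+\nu\rho)$, and the sign of $\nu$ plays no role. Let $k=n_1/\delta$
be the order of $\rho$ at $x=0$. The form $\omega$ has multiple poles over $x=0$,
so an elementary $a(t)$ requires $\omega=dv$.

The poles of $v$ have total order $k$ over $x=0$, and total order $e-2$ over a
non-zero root of $f$ of multiplicity $e\geq2$. Since $v-v(\infty_+)$ has a zero of
order $M$,
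\begin{equation}
 M\leq\deg v=k+\sum(e-2),
\end{equation}
where the sum runs over these multiple roots. Counting the zeros of $\rho'$ gives
\begin{equation}
 k-1+\sum(e-1)\leq M-1 .
\end{equation}
The two inequalities are compatible only if there are no such roots and $k=M$,
that is, $N=1$.

Suppose instead that $t(a)$ is elementary and that the non-zero roots of $f$ are
simple. Taking the odd part of (\ref{liou}), we may assume that $v$ is odd. It has
degree $k$, and it vanishes at the $2M-k$ non-zero roots of $f$. So $k\geq2M-k$,
and again $N=1$.

\emph{For $\Lambda=0$ the scale factor is elementary if and only if $N=1$. The
same holds for $t(a)$ when $f$ has no non-zero multiple root.}

\section{Conclusions}

We have studied the flat Friedmann equation (\ref{main}) with a $\rho^2$
correction and any finite mixture of fluids with positive densities and
$w_i>-1$. The models with an elementary scale factor are now known completely for
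the bouncing sign $\nu<0$, and also for $\nu>0$ with $\Lambda\leq0$.

For $\Lambda=0$ (section V), and for the oscillating universes with $\nu<0$ and
$\Lambda<0$ (section IV), the single-fluid solutions are the only ones.

For $\nu\Lambda<0$ (sections III and IV), which includes the bounce followed by
accelerated expansion, there are in addition exactly the two families
(\ref{list}). No such model with four or more fluids has an elementary scale
factor. The Chebyshev mixtures nevertheless give the explicit solution
(\ref{sola}), (\ref{solt}) for every number of fluids, with the bounce of
\cite{SS} as the first member.

For all signs, an elementary $t(a)$ with $N\geq2$ requires commensurable
exponents and a non-zero multiple root of $f$. Since
$df/dx=(1+2\nu\rho)\,d\rho/dx$, such a root exists only if
\begin{equation}
 \Lambda=\frac1{4\nu}\qquad\text{or}\qquad
 \Lambda=-\rho(x_c)-\nu\rho(x_c)^2,
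\end{equation}
where $x_c\neq0$ is a critical point of $\rho$. For a given mixture and a given
$\nu$ these are at most $M=n_N/\delta$ values of $\Lambda$. For all other values,
by Risch's theorem, $a$ and $t$ satisfy no elementary relation, even an implicit
one.

Two questions remain open at these exceptional values. We have not listed the
elementary scale factors there when $\nu$ and $\Lambda$ are both positive. We have
listed the elementary functions $t(a)$ there only for two fluids with
$\nu\Lambda<0$. Spatial curvature is included only in the result for
non-negative coefficients in section III.

\end{document}
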